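# The sharp phase diagram for the transport of Gaussian measures by the one-dimensional cubic fractional NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $i\partial_tu+(-\partial_x^2)^\alpha u=\pm|u|^2u$ on the circle, with Gaussian data of covariance $(1-\partial_x^2)^{-s}$. For every $\alpha>0$ and every $s>\frac12$ we construct the local flow almost surely and decide whether it transports the Gaussian measure to an absolutely continuous or a singular measure. All endpoints are included. The threshold is not monotone in the dispersion. For the half-wave equation it is $s=1$.

## 1. Introduction

Consider
$$i\partial_tu+|D|^{a}u=\iota|u|^2u,\qquad x\in\mathbb T,\quad a=2\alpha>0,\quad \iota=\pm1. \tag{1}$$
The defocusing sign is $\iota=-1$. Let $\mu_s$ be the law of $\sum_n\langle n\rangle^{-s}g_ne^{inx}$, where the $g_n$ are independent complex Gaussians with $\mathbb E|g_n|^2=1$. We assume $s>\frac12$ throughout, which is exactly the condition for the data to lie in $L^2$.

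A central question of the program begun by Tzvetkov [Tz] is how dispersion governs the quasi-invariance of $\mu_s$.

### Previous results

* For $\alpha>\frac12$, Forlano and Trenberth [FT] identified $s>\max(\frac12,1-\frac\alpha2)$ as the natural range, given by deterministic well-posedness. They proved quasi-invariance in part of it.
* Forlano and Seong [FS] covered that range for $\alpha\ge1$. For $\frac12<\alpha<1$ the best results are $s>\frac32-\alpha$ locally in time [FS] and $s>\frac{10\alpha+7}{12}$ globally [FT]. The Gibbs line $s=\alpha$ is treated in [ST1, ST2, LW].
* For the half-wave equation, $\alpha=\frac12$, both [FT] and [FS] expect quasi-invariance to fail and leave this open.
* For the Szegő equation, Coe and Tolomeo [CT] proved quasi-invariance for $s>1$. They proved singularity outside a countable set of times for $\frac12<s<1$, $s\neq\frac34$.
* Coe [Co] found a dimensional obstruction to quasi-invariance for fractional NLS, with threshold $d\ge4\alpha$, and conjectured that it is sharp.

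Renormalized equations with $s\le\frac12$, as in [FTo], are not considered here.

### New results

A *solution* means a solution of the Duhamel equation in $C(I;L^2)\cap L^2_{\rm loc}(I;L^\infty)$. Solutions are unique by Gronwall's inequality in $L^2$. Let $D_t$ be the set of data whose solution exists up to time $t$, and let $\Phi_t:D_t\to D_{-t}$ be the flow. It is jointly Borel in $(t,u)$, since the data with $\int_0^T\|u\|_\infty^2\le K$ form a closed set on which the solution map is Lipschitz.

Let $J_k$ be the term of degree $2k+1$ in the Picard expansion of (1).

**Theorem A (existence).** *Let $\alpha>0$, $s>\frac12$ and $\eta>0$. There is $C_\eta$ such that, for each $T\le1$, outside a set of $\mu_s$-measure $\eta$,*
$$\|J_k\|_{C([-T,T];L^2)}+\|J_k\|_{L^2([-T,T];L^\infty)}\le C_\eta(C_\eta T)^k\qquad\text{for all }k\ge0 .$$
*In particular, almost every datum has a local solution, given by its convergent Picard series.*

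Define
$$s_*(\alpha)=\begin{cases}+\infty,&0<\alpha\le\frac14,\\[2pt] \frac{3-2\alpha}{4},&\frac14<\alpha<\frac12,\\[2pt] 1,&\alpha=\frac12,\\[2pt] \frac12,&\alpha>\frac12.\end{cases}$$

**Theorem B (phase diagram).** *Let $\alpha>0$, $s>\frac12$ and $\iota=\pm1$.*

*(i) Suppose $s>s_*(\alpha)$. For every $\eta>0$ there are $T>0$ and $\Omega\subset D_T\cap D_{-T}$ with $\mu_s(\Omega)>1-\eta$ such that $(\Phi_t)_*(\mu_s|_\Omega)\ll\mu_s$ for all $|t|\le T$.*

*(ii) Suppose $s\le s_*(\alpha)$. There is a Borel set $\Sigma$ with $\mu_s(\Sigma)=1$ which every solution visits only during a Lebesgue-null set of times. Consequently $(\Phi_t)_*(\mu_s|_{D_t})\perp\mu_s$ for almost every $t$.*

The next theorem removes the restriction on time. In its range, (1) is locally well posed in $H^\sigma$ for $\sigma<s-\frac12$ close to $s-\frac12$. This follows from [Bo, CHKL, FT] in case (a) and from the algebra property in case (b). Let $U_t\subset H^\sigma$ be the domain of this deterministic flow at time $t$.

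**Theorem C (long times).** *Assume either*

*(a) $\alpha>\frac12$ and $s>\max(\frac12,1-\frac\alpha2)$, or*

*(b) $\frac14<\alpha\le\frac12$ and $s>1$.*

*Then, for every $t$, the deterministic flow agrees with $\Phi_t$ almost everywhere on $U_t$, and $(\Phi_t)_*(\mu_s|_{U_t})$ is equivalent to $\mu_s|_{U_{-t}}$.*

The defocusing equation is globally well posed in $H^\sigma$ for $\frac12<\alpha<1$, $\sigma\ge\frac{1-\alpha}2$ [MS], and for $\alpha=\frac12$, $\sigma\ge\frac12$ [GG]. This gives three consequences.

1. In the defocusing case, $\mu_s$ is quasi-invariant for all times in the whole natural range of [FT]. Locally in time, absolute continuity persists below that range, down to $s>\frac12$.
2. For the defocusing half-wave equation, $\mu_s$ is quasi-invariant for all times if $s>1$, contrary to the expectation in [FT, FS]. Quasi-invariance fails if $\frac12<s\le1$.
3. For the cubic equation in $d=1$, the threshold $d=4\alpha$ of [Co] is sharp.

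The case $\alpha\ge1$ of quasi-invariance is due to [FS], and the obstruction at $\alpha\le\frac14$ is of the dimensional type found in [Co]. We do not prove global existence below the deterministic range, or singularity at every nonzero time.

### Conventions

We use normalized measure on $\mathbb T$ and write $u_n=\hat u(n)$. Put
$$\lambda_n=1+|n|^{2s},\qquad c_n=\lambda_n^{-1}.$$
Then $c\in\ell^1$ and $c*c\lesssim c$. By Kakutani's theorem, $\mu_s$ is equivalent to the law $\mu$ of $\sum\sqrt{c_n}\,g_ne^{inx}$. It suffices to prove the theorems for $\mu$.

Let $P_N$ project onto $|n|\le N$. For dyadic $N\geq2$ let $\Delta_N=P_N-P_{N/2}$, and let $\Delta_1=P_1$. On $\Gamma=\{n\in\mathbb Z^4:n_1-n_2+n_3-n_4=0\}$ set
$$\phi=\sum_j(-1)^{j-1}|n_j|^a,\qquad \psi=\sum_j(-1)^{j-1}|n_j|^{2s},$$
$$u^{[n]}=u_{n_1}\bar u_{n_2}u_{n_3}\bar u_{n_4},\qquad c^{[n]}=\prod_jc_{n_j}.$$
The letter $\delta$ denotes small positive exponents, which may change from line to line.

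We use Wick's formula [Ja] and two facts about a polynomial $F$ of degree at most $j\ge1$ in Gaussian variables.

* **Hypercontractivity** [Ja]: $\|F\|_{L^q}\le q^{j/2}\|F\|_{L^2}$ for $q\ge2$.
* **Carbery–Wright** [CW]: if $F$ is real, then $\mathbb P\big(|F|<(\eta/Cj)^j\,\mathbb E|F|\big)\le\eta$, with $C$ absolute.

## 2. Proof of Theorem A

The proof uses no dispersion. Translation invariance upgrades $L^2_x$ bounds to $L^q_x$ bounds. The resulting losses are summed over trees, in the spirit of the Siegel–Brjuno treatment of small divisors.

Fix $0<\gamma<\min(\frac12,s-\frac12)$ and $1/\gamma<q<\infty$. On $[-T,T]$ let $\mathcal X=L^2_tW^{\gamma,q}\subset L^2_tL^\infty$ and $\mathcal Y=C_tH^\gamma$. Put
$$\mathcal D(f,g,h)=-i\iota\int_0^te^{i(t-t')|D|^a}(f\bar gh)\,dt' .$$
By the fractional Leibniz rule and Sobolev embedding, $W^{\gamma,q}\cdot H^\gamma\subset H^\gamma$. Hence
$$\|\mathcal D(f,g,h)\|_{\mathcal Y}\lesssim\|f\|_{\mathcal Y}\|g\|_{\mathcal X}\|h\|_{\mathcal X}, \tag{2}$$
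and the $\mathcal Y$ norm may be placed on any of the three factors.

Let $L_m=\exp(2^{m/2})$ and $L_{-1}=-1$. Write the datum as $u=\sum_{m\ge0}f_m$, where $f_m$ has frequencies $L_{m-1}<|n|\le L_m$. For finitely supported multi-indices $\nu=(\nu_0,\nu_1,\dots)$ with $|\nu|$ odd, define
$$J_{e_m}=e^{it|D|^a}f_m,\qquad J_\nu=\sum_{\nu'+\nu''+\nu'''=\nu}\mathcal D(J_{\nu'},J_{\nu''},J_{\nu'''})\quad(|\nu|\ge3).$$
Then $J_k=\sum_{|\nu|=2k+1}J_\nu$, and we will see that this sum converges absolutely. Define the *level* $h=h(\nu)$ by $2^h\le|\nu|<2^{h+1}$.

**Lemma 1.** *With probability at least $1-\eta$, every $\nu$ satisfies*
$$\|J_\nu\|_{\mathcal X}\le T^{1/2}M_\nu\|J_\nu\|_{\mathcal Y},\qquad \log M_\nu=C_\eta\Big(2^{h/2}+\sum_{m>h}\nu_m2^{m/4}\Big).$$

*Proof.* Let $j=\sum_{m>h}\nu_m$, and let $m_*$ be the largest index with $\nu_{m_*}>0$. Let $\mathbb E'$ be expectation conditional on $f=f_0+\dots+f_h$. Set
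$$V(t,x;f)=\mathbb E'|\langle D\rangle^\gamma J_\nu(t,x)|^2 .$$
The law of the remaining blocks is translation invariant, so $V(t,x;f)=V(t,0;f(\cdot+x))$. Thus $V$ is a nonnegative trigonometric polynomial in $x$ of degree at most $2|\nu|L_h$, and
$$\sup_xV\le5|\nu|L_h\int V\,dx .$$
Given $f$, the term $J_\nu$ is a Gaussian polynomial of degree at most $j$. Hypercontractivity at each $(t,x)$ therefore gives
$$\mathbb E'\|J_\nu\|_{\mathcal X}^2\le5q^j|\nu|L_h\,\mathbb E'\|J_\nu\|^2_{L^2_tH^\gamma}.$$
If $j=0$, this already proves the claim.

If $j\ge1$, put $\eta_\nu=\eta\,2^{-3(h+1)(m_*+1)}$. Apply Markov's inequality on the left and Carbery–Wright on the right. Outside a set of probability $2\eta_\nu$,
$$\|J_\nu\|_{\mathcal X}^2\le 10\,T\,\eta_\nu^{-1}q^j|\nu|L_h\,(Cj/\eta_\nu)^{2j}\,\|J_\nu\|_{\mathcal Y}^2 .$$
At most $2^{(h+1)(m_*+1)}$ multi-indices have given $h$ and $m_*$, so $\sum2\eta_\nu\le\eta$. Apart from the factor $T$, the logarithm of the constant is $O_\eta\big(2^{h/2}+j(h+1)(m_*+1)\big)$.

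If $m_*\le8(h+1)$, then $(h+1)(m_*+1)\lesssim2^{m/4}$ for each $m>h$. Otherwise $j\le2^{m_*/8}$, and $j(h+1)(m_*+1)\lesssim2^{m_*/4}$. Both cases give the stated bound. ∎

Expand the recursion in ternary trees with $2k+1$ leaves, each leaf labelled by a block index $m$. There are at most $C^k$ unlabelled trees. At each internal vertex select a child with the most leaves, and call the other two children *light*. Call the root light as well.

Apply (2) recursively, using Lemma 1 on the light vertices. This gives
$$\sum_{|\nu|=2k+1}\|J_\nu\|_{\mathcal X\cap\mathcal Y}\lesssim(CT)^k\sum_{\rm trees}\ \sum_{\rm labels}\ \prod_{v\ \rm light}M_{\nu(v)}\prod_{\rm leaves}\|f_m\|_{H^\gamma},$$
where $\nu(v)$ counts the labels below $v$.

A light child has at most half the leaves of its parent. So light vertices of the same level have disjoint sets of leaves, and at most $(2k+1)2^{-h}$ of them have level $h$. Consequently
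$$\prod_{v\ \rm light}M_{\nu(v)}\le C_\eta^{2k+1}\prod_{\rm leaves}\exp(C_\eta m2^{m/4}).$$

Take $\varepsilon>0$ with $\gamma+\varepsilon<s-\frac12$. Outside another set of probability $\eta$ we have $\|u\|_{H^{\gamma+\varepsilon}}\le C_\eta$. Then $\|f_m\|_{H^\gamma}\lesssim_\eta\exp(-\varepsilon2^{(m-1)/2})$, so the sum over each label converges. The total is at most $C_\eta(C_\eta T)^k$.

For $C_\eta T<1$ the series $\sum J_\nu$ converges absolutely in $\mathcal X\cap\mathcal Y$. By (2) its sum solves (1). ∎

## 3. Two criteria for absolute continuity

For dyadic $N$, let $\Phi^N_t$ be the global flow of
$$i\partial_tu+|D|^au=\iota P_N(|P_Nu|^2P_Nu).$$
Let $H_N=\sum_{|n|\le N}\lambda_n|u_n|^2$. By Liouville's theorem, for $F\ge0$,
$$\int F(\Phi_t^Nu)\,e^{H_N(u)-H_N(\Phi^N_tu)}\,d\mu=\int F\,d\mu. \tag{3}$$

We use a normal form correction, as in [OT, FT]. Let $r$ be a real, polynomially bounded function on $\Gamma$. Assume it is invariant under $n_1\leftrightarrow n_3$, under $n_2\leftrightarrow n_4$, and under $(n_1,n_3)\leftrightarrow(n_2,n_4)$.

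For dyadic $M$ let $\Gamma_M=\{n\in\Gamma:M/2<\max|n_j|\le M\}$, with $0$ added to $\Gamma_1$. For $M\le N$ put
$$R^M=\sum_{\Gamma_M}r\,u^{[n]},\qquad Q^M=\sum_{\Gamma_M}(\psi-\phi r)\,u^{[n]},$$
$$Y^M_N=\sum_{\Gamma_M}r\,(|P_Nu|^2P_Nu)_{n_1}\bar u_{n_2}u_{n_3}\bar u_{n_4}.$$
Each $R^M$ is real. Let $R_N=\sum_{M\le N}R^M$. Differentiating along $\Phi^N$ and symmetrizing gives
$$\frac d{dt}\Big(H_N-\frac\iota2R_N\Big)=Q_N:=-\operatorname{Im}\sum_{M\le N}\Big(\frac\iota2Q^M+2Y_N^M\Big). \tag{4}$$

The first criterion requires only second moments.

**Lemma 2.** *Suppose that, uniformly in $N\ge M$,*
$$\|R^M\|_{L^2(\mu)}+\|Q^M\|_{L^2(\mu)}+\|\operatorname{Im}Y^M_N\|_{L^2(\mu)}\lesssim M^{-\delta}. \tag{5}$$
*Then the conclusion of Theorem B(i) holds.*

*Proof.* By Hölder's inequality, $\|Y_N^M-Y^M_{N/2}\|_{L^2(\mu)}\lesssim M^CN^{1/2-s}$. Use this when $M$ is below a small power of $N$, and (5) otherwise. We obtain $\|Q_N-Q_{N/2}\|_{L^2(\mu)}\lesssim N^{-\delta}$.

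With $Q_{1/2}=0$, set
$$G_M=|R^M|+|Q_M-Q_{M/2}|+\|\Delta_Mu\|_\infty .$$
After decreasing $\delta$, hypercontractivity gives
$$\mu(G_M>M^{-\delta})\lesssim_BM^{-B}\qquad\text{for every }B. \tag{6}$$
Choose $A\ge1$ such that $\Omega_0=\{G_M\le AM^{-\delta}\text{ for all }M\}$ has measure greater than $1-\eta$.

*A stopping argument.* For $u\in\Omega_0$, let $t_N$ be the first positive time at which $G_M(\Phi^N_tu)=2AM^{-\delta}$ for some $M\le N$. Up to that time, $|R_N|$, $|Q_N|$ and $\|P_N\Phi_t^Nu\|_\infty$ are $O(A)$. By (3) and (4), for each fixed $t\in[0,1]$,
$$\mu\{u\in\Omega_0:\ t\le t_N,\ \Phi_t^Nu\in E\}\le e^{CA}\mu(E). \tag{7}$$
By the equation, $t\mapsto G_M(\Phi^N_tu)$ is Lipschitz up to time $t_N$, with constant $C_AM^C$ independent of $N$.

Suppose $t_N\le T\leq 1$ and the exit occurs at scale $M$. The Lipschitz bound has two consequences. First, $M\ge M_0(T)$, where $M_0(T)\to\infty$ as $T\to0$. Second, $G_M>M^{-\delta}$ at some time $t\le t_N$ belonging to a fixed grid of $C_AM^{C'}$ points.

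By (6) and (7), $\mu(\Omega_0\cap\{t_N\le T\})\to0$ as $T\to0$, uniformly in $N$. Negative times are identical. So for small $T$, the set $\Omega_N\subset\Omega_0$ of data with no exit in $[-T,T]$ has measure at least $1-2\eta$.

*Passage to the limit.* For $u\in\Omega_N$, the function $v^N=P_N\Phi_t^Nu$ satisfies $\|v^N\|_\infty\lesssim A$ and $\|(1-P_{N/4})v^N\|_\infty\lesssim AN^{-\delta}$. It therefore solves (1) with an error $O_A(N^{-\delta})$ in $L^2$.

If $u$ lies in infinitely many $\Omega_N$, Gronwall's inequality shows that the corresponding $v^N$ converge in $C_tL^2$ to a bounded solution (compare [ST1]).

Let $\chi$ be a weak-$*$ limit point of $\mathbf 1_{\Omega_N}$ in $L^\infty(\mu)$. It vanishes almost everywhere outside $\limsup\Omega_N$, and $\int\chi\,d\mu\ge1-2\eta$. For bounded continuous $F\ge0$ on $L^2$, (7) and dominated convergence give
$$\int\chi\,F(\Phi_tu)\,d\mu\le e^{CA}\int F\,d\mu .$$
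Take $\Omega=\{\chi>0\}\cap\limsup\Omega_N$. ∎

The second criterion is a form of Cruzeiro's estimate [Cr]; see also [PTV, CT]. In the range of Theorem C, the contraction argument of the local theory applies uniformly to $\Phi^N$. As is standard, for $u\in U_T$ the solutions $\Phi^N_tu$ then converge in $C([0,T];H^\sigma)$ to the deterministic solution; see [FT, §4.2].

**Lemma 3.** *In the range of Theorem C, let $\mathcal K_A$, $A\in\mathbb N$, be Borel sets, each bounded in $L^2$. Suppose that for every $T$ and almost every $u\in U_T$, some $\mathcal K_A$ contains $\Phi_t^Nu$ for all $t$ between $0$ and $T$ and all large $N$. Suppose also that*
$$\sup_N\int_{\mathcal K_A}e^{B(|R_N|+|Q_N|)}\,d\mu<\infty\qquad\text{for all }A,B. \tag{8}$$
*Then the conclusion of Theorem C holds.*

*Proof.* Take $T>0$; negative times are the same. Let $\Omega\subset U_T$ consist of the data whose trajectories stay in $\mathcal K_A$ for all $N\ge N_0$. Let $f_t$ be the density of $(\Phi_t^N)_*(\mu|_\Omega)$. For fixed $N$ it is bounded.

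Put $G=\mathbf 1_{\mathcal K_A}\exp(3|R_N|+3T|Q_N|)$. By (3), (4) and Jensen's inequality,
$$\|f_t\|_{L^2(\mu)}^2=\int_\Omega e^{H_N(\Phi_t^Nu)-H_N(u)}d\mu\le\sup_{t'\le T}\int Gf_{t'}\,d\mu\le\|G\|_{L^2(\mu)}\sup_{t'\le T}\|f_{t'}\|_{L^2(\mu)} .$$
So the densities are bounded in $L^2(\mu)$, uniformly in $N$ and $t\le T$. This bound passes to the deterministic flow.

The bound implies $\int_\Omega\int_0^T\|u(t)\|_\infty^2\,dt\,d\mu<\infty$, so the deterministic flow equals $\Phi_t$ almost everywhere on $\Omega$. Countably many such sets $\Omega$ cover $U_T$ up to a null set, which proves absolute continuity. Applying it to the inverse flow gives equivalence. ∎

## 4. The case $a>1$

For $b>1$ and real $\xi$ with $\xi_1-\xi_2+\xi_3-\xi_4=0$, put $p=\xi_1-\xi_2$ and $p'=\xi_1-\xi_4$. With $\omega(x)=|x|^b$,
$$\sum_j(-1)^{j-1}|\xi_j|^b=pp'\,W_b(\xi),\qquad W_b=\int_0^1\!\!\int_0^1\omega''(\xi_1-\theta p-\theta'p')\,d\theta\,d\theta' .$$
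Away from $0$, the function $W_b$ is positive and homogeneous of degree $b-2$.

It also belongs locally to the Wiener algebra $\mathcal FL^1(\mathbb R^3)$ away from $0$. Indeed, where $p'\ne0$,
$$W_b=\frac1{p'}\int_0^1\big[\omega'(\xi_1-\theta p)-\omega'(\xi_1-\theta p-p')\big]d\theta,$$
and $\omega'$ is locally in $\mathcal FL^1(\mathbb R)$ because $b>1$. The case $p\ne0$ is symmetric. Near nonzero points with $p=p'=0$, the function $W_b$ is smooth.

Take $r=W_{2s}/W_a$ and $r(0)=0$. Then $Q^M=0$. By Wiener's lemma, $r$ agrees on an annulus with the Fourier transform of an integrable function. Scaling and Hölder's inequality give
$$\Big|\sum_{\Gamma_M}r\,(f_1)_{n_1}\overline{(f_2)_{n_2}}(f_3)_{n_3}\overline{(f_4)_{n_4}}\Big|\lesssim M^{2s-a+\varepsilon}\prod_j\|f_j\|_{L^{p_j}},\qquad\sum_j\frac1{p_j}=1 .$$
The factor $M^\varepsilon$ absorbs the logarithmic cost of the sharp cutoffs.

Let $\sigma=s-\frac12-\varepsilon$ and
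$$A=\|u\|_{H^\sigma},\qquad \Xi=1+\sup_LL^\sigma\|\Delta_Lu\|_\infty,\qquad B_M=1+\sum_{L\le CM}\|\Delta_Lu\|_\infty,$$
with $C$ a large constant. By Fernique's theorem, $A$ and $\Xi$ have Gaussian tails.

Decompose all factors $u$ dyadically. The two largest frequencies are comparable to some $K\gtrsim M$. Put these two factors in $L^2$ and the others in $L^\infty$. If $K\gg M$ in $Y^M_N$, both come from the inner cubic term. Therefore
$$|R^M|+|Y_N^M|\lesssim M^{2s-a+\varepsilon}A^2B_M^3\sum_{K\gtrsim M}K^{-2\sigma}B_K\lesssim M^{1-a+3\varepsilon}A^2B_M^3\,(B_M+\Xi M^{-\sigma}). \tag{9}$$
Since $B_M\lesssim\Xi$, this gives (5). Thus Theorem B(i) holds for all $a>1$ and $s>\frac12$.

For Theorem C(a), take the sets $\mathcal K$ to be balls of $H^\sigma$. On such a ball, Bernstein's inequality gives, for $0\le\beta\le1$,
$$\|\Delta_Lu\|_\infty\lesssim\min(\Xi L^{-\sigma},L^{1/2-\sigma})\le\Xi^\beta L^{(1-\beta)/2-\sigma}.$$
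In (9), use $\beta=\frac12-\varepsilon$ for $B_M^4$, and $\beta=\frac13-\varepsilon$ for $B_M^3\,\Xi M^{-\sigma}$. The result is
$$|R^M|+|Y^M_N|\lesssim M^{1-a+(1-4\sigma)_++C\varepsilon}\,\Xi^{2-3\varepsilon}.$$
The exponent of $M$ is negative when $s>1-\frac a4$ and $\varepsilon$ is small. The exponent of $\Xi$ is less than $2$, so (8) holds. Lemma 3 proves Theorem C(a).

## 5. The case $\frac12<a<1$, $s>\frac{3-a}4$

Take $r=\psi\phi/(1+\phi^2)$. Both $|r|$ and $|\psi-\phi r|$ are at most $|\psi|/\langle\phi\rangle$. Both vanish when $n_1\in\{n_2,n_4\}$, so $R^M$ and $Q^M$ contain no Wick contractions. Their squared $L^2(\mu)$ norms are therefore $O(V_M)$, where
$$V_M=\sum_{\Gamma_M}\frac{\psi^2}{\langle\phi\rangle^2}\,c^{[n]} .$$
Convergence of $\sum V_M$ is a version of the heuristic test for quasi-invariance proposed in [CT].

**Lemma 4.** $V_M\lesssim M^{-\delta}$.

*Proof.* Let $N_1\ge\dots\ge N_4$ be the $|n_j|$ in decreasing order. Then $N_2\sim M$ and $\sum_{\Gamma_M}c^{[n]}\lesssim M^{1-4s}$.

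If $N_3\ll M$ and the two largest frequencies have indices of the same parity, then $|\phi|\sim M^a$. These terms contribute $O(M^{1-2a})$.

Otherwise, by symmetry, we may assume that $|n_1|\sim|n_2|\sim M$ and that $n_3,n_4$ have sizes comparable to $N_3,N_4$ in some order. Put $p=n_1-n_2=n_4-n_3$. Since $|\psi|\lesssim M^{2s-1}|p|$, it remains to bound
$$M^{-1}\sup_{n_1}\sum_{n_3,n_4}\frac{p^2c_{n_3}c_{n_4}}{\langle\phi\rangle^2}.$$

Suppose $N_4\ll N_3$. The inequality $|x|^a+|y|^a-|x+y|^a\ge(2-2^a)\min(|x|,|y|)^a$ gives
$$|\phi|\ge(2-2^a)N_3^a-2N_4^a\gtrsim N_3^a .$$
Hence $p^2/\langle\phi\rangle^2\lesssim M^{2-2a}$, and the contribution is $O(M^{1-2a})$.

Suppose instead that $|n_3|\sim|n_4|\sim L$. Fix $n_1$ and $p\ne0$. The variable $n_3$ ranges over boundedly many intervals, on each of which $|\partial_{n_3}\phi|\gtrsim|p|L^{a-2}$. So $\sum_{n_3}\langle\phi\rangle^{-2}\lesssim L^{2-a}/|p|$. Summing over $|p|\lesssim L$ gives $M^{-1}L^{4-a-4s}$. The sum over dyadic $L\lesssim M$ is $O(M^{-1}\log M+M^{3-a-4s})$. ∎

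**Lemma 5.** $\|\operatorname{Im}Y_N^M\|^2_{L^2(\mu)}\lesssim V_M+M^{1-2a}$.

*Proof.* Restrict $r$ to $\Gamma_M$; we may assume $M$ is large. Apply Wick's formula to
$$Y_N^M=\sum r(n)\,u_{m_1}\bar u_{m_2}u_{m_3}\,\bar u_{n_2}u_{n_3}\bar u_{n_4},\qquad m_1-m_2+m_3=n_1,\quad|m_j|\le N .$$

* A contraction among $n_2,n_3,n_4$ forces $r=0$.
* The terms containing a contraction among the $m_j$ add up to a real multiple of $R^M$, which is real.
* The other terms with two or three contractions are real. What remains in them is a real coefficient times $1$ or $:\!|u_k|^2\!:$.
* The uncontracted term has squared norm $O(V_M)$, because $c*c*c\lesssim c$.

It remains to treat a single contraction between an $m$ index and an $n$ index. There are two types.

*Type 1: $m_1=n_2$, or one of its three symmetric copies.* The term is
$$\sum\mathsf T(n_3,n_4):\!u_{n_3}\bar u_{n_4}u_{m_3}\bar u_{m_2}\!:\,,\qquad\mathsf T(n_3,n_4)=\sum_{n_1-n_2=p}r\,c_{n_2},$$
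where $p=n_4-n_3=m_3-m_2$. Its imaginary part involves only
$$\mathsf T(n_3,n_4)-\mathsf T(n_4,n_3)=\sum_{n_1-n_2=p}r\,(c_{n_2}-c_{n_1}).$$
A cancellation of this kind appears in [ST3].

We have
$$\sum_{n_1-n_2=p}\frac{(c_{n_1}-c_{n_2})^2}{c_{n_1}c_{n_2}}\lesssim\lambda_p .$$
To see this, bound the summand by $\lambda_{n_1}c_{n_2}+\lambda_{n_2}c_{n_1}$ when $|n_2|\le2|p|$, and by $Cp^2/n_2^2$ otherwise. Cauchy–Schwarz now gives
$$|\mathsf T(n_3,n_4)-\mathsf T(n_4,n_3)|^2\lesssim\lambda_p\sum_{n_1-n_2=p}r^2c_{n_1}c_{n_2}.$$
Since $\sum_{m_3-m_2=p}c_{m_2}c_{m_3}\lesssim c_p$, the squared norm is $O(V_M)$.

*Type 2: $m_2=n_3$.* With $P=n_2+n_4=m_1+m_3$, the term is
$$\sum\mathsf S(n_2,n_4):\!u_{m_1}u_{m_3}\bar u_{n_2}\bar u_{n_4}\!:\,,\qquad\mathsf S(n_2,n_4)=\sum_{n_1+n_3=P}r\,c_{n_3}.$$
Subtracting a real function $\mathsf S_0(P)$ from $\mathsf S$ does not change the imaginary part. Take $\mathsf S_0(P)=\mathsf S(P,0)\mathbf 1_{|P|\le\kappa M}$, with $\kappa$ small. We must bound
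$$\sum_{n_2,n_4}|\mathsf S(n_2,n_4)-\mathsf S_0(P)|^2c_{n_2}c_{n_4}c_P . \tag{10}$$

If $|P|>\kappa M$, then $c_P\lesssim M^{-2s}$, and Cauchy–Schwarz gives $|\mathsf S|^2\lesssim M^{2s}\sum r^2c_{n_1}c_{n_3}$. These terms contribute $O(V_M)$.

If $|P|\le\kappa M$, we claim that $|\mathsf S|\lesssim M^{2s-a}$. This is clear for the terms with $|\phi|\ge M^a/4$. In the other terms, $n_1$ and $n_3$ have size comparable to $M$ and opposite signs. There $|\psi|c_{n_3}\lesssim1$ and $|\partial_{n_3}\phi|\gtrsim M^{a-1}$. Their sum is $O(M^{1-a}\log M)$, which proves the claim.

Let $L=\max(\langle n_2\rangle,\langle n_4\rangle)$. By the claim, the part of (10) with $|P|\le\kappa M<L$ is $O(M^{4s-2a}M^{1-4s})=O(M^{1-2a})$.

Finally, let $|P|,L\le\kappa M$. The sums defining $\mathsf S(n_2,n_4)$ and $\mathsf S(P,0)$ run over the same pairs $(n_1,n_3)$, both of size comparable to $M$, and $\phi\sim M^a$. The two values of $r$ differ by
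$$O(L^{2s}M^{-a}+M^{2s-2a}L^a)=O(M^{2s-2a}L^a).$$
Hence $|\mathsf S-\mathsf S_0|\lesssim M^{1-2a}L^a$. The contribution to (10) is at most
$$CM^{2-4a}\sum_{L\le M\ \rm dyadic}L^{2a+1-4s}\lesssim M^{1-2a}.\qquad∎$$

Lemmas 4 and 5 give (5). This proves Theorem B(i) for $\frac12<a<1$.

## 6. The case $\frac12<a\le1$, $s>1$

We prove Theorem C(b), which also gives Theorem B(i) for $a=1$. Fix a small $\varepsilon>0$ and let
$$\mathcal K_A=\{u:|u_n|\le A\langle n\rangle^{-s+\varepsilon}\text{ for all }n\}. \tag{11}$$
Almost every datum lies in some $\mathcal K_A$. For $u\in U_T$, the truncated solutions have Fourier coefficients bounded in $\ell^1$, since $\sigma>\frac12$. Gronwall's inequality for $\sup_n\langle n\rangle^{s-\varepsilon}|u_n|$ then keeps them in some $\mathcal K_{A'}$. It remains to prove (8).

Write $u^+=u$ and $u^-=\bar u$. Two factors are *paired* if they are $u_k$ and $\bar u_k$ for the same $k$.

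**Lemma 6.** *Let $F=\sum m(k)\prod_ju^{\pm}_{k_j}$ be a form of degree $4$ or $6$, summed over frequencies with signed sum zero. Let $N_1\ge N_2\ge\cdots$ be the $\langle k_j\rangle$ in decreasing order. Suppose that $|m|\lesssim N_1^{2s-a}N_3^a$, and that*
$$|m|\lesssim N_1^{2s-a}(N_3/N_1)^{1/2}\quad\text{when the two highest factors are paired.}$$
*Then $\int_{\mathcal K_A}e^{B|F|}d\mu\le C_{A,B}$ for all $A$ and $B$.*

*Proof.* Split $F$ according to the ordering of the frequencies, and relabel so that $k_1,k_2$ are the two highest. Let $F_M$ be the part with $N_1\sim M$. It suffices to prove
$$\int_{\mathcal K_A}\exp(c_AM^\delta|F_M|)\,d\mu\le C_A. \tag{12}$$
Indeed, Hölder's inequality then handles all large $M$, and each of the finitely many other $F_M$ is bounded on $\mathcal K_A$.

On $\mathcal K_A$, the terms where the highest two factors are paired are bounded by
$$CM^{2s-a-1/2}\,M^{1-2s+2\varepsilon}\,\|u\|_{H^{1/4}}^2\lesssim M^{1/2-a+2\varepsilon}.$$
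Here we used that the two largest remaining frequencies are comparable, and that $\hat u$ is bounded in $\ell^1$.

Consider any other term in which $k_1$ or $k_2$ equals another of the frequencies. Then $N_3\gtrsim M$, and the lower frequencies determine $k_1,k_2$ up to boundedly many choices. These terms are $O(M^{2s}M^{-2s+2\varepsilon}M^{1-s+\varepsilon})=O(M^{1-s+3\varepsilon})$.

For the rest we use the standard decoupling by random partitions. Colour the integers independently and uniformly with three colours. Keep a term when $k_1$ has colour 1, $k_2$ has colour 2, and all other frequencies have colour 3. Divide it by the probability of this event, which is at least $3^{-6}$. Averaging over colourings recovers the sum, so by Jensen's inequality we may fix a colouring.

Condition on the modes of colour 3, and retain the constraint (11) only for them. We obtain a bilinear form in two independent standard Gaussian vectors. By Young's inequality, its squared Hilbert–Schmidt norm is at most
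$$C_AM^{1-2a}\sum_{|k|\lesssim M}\langle k\rangle^{2a-2s+2\varepsilon}\lesssim_A M^{\max(1-2a,\,2-2s)+3\varepsilon}.$$
By hypercontractivity, such a form divided by its Hilbert–Schmidt norm has a uniformly bounded small exponential moment. This proves (12). ∎

Put $b=s-\frac a2>\frac12$ and choose
$$r=|n_1n_3|^b+|n_2n_4|^b .$$
We check that Lemma 6 applies to each part of $R_N$ and $Q_N$, uniformly in $N$.

*The correction $R_N$.* Its multiplier is $O(N_1^{2b})$. When the two highest factors are paired it is $O(N_1^bN_3^b)$, which suffices because $b>\frac12$.

*The quartic part of $Q_N$.* The multiplier $\psi-\phi r$ vanishes at pairings. The bound $|\psi-\phi r|\lesssim N_1^{2s-a}N_3^a$ is trivial if $N_3\gtrsim N_1$, so suppose $N_3\ll N_1$.

If the two highest indices have opposite parity, then $\psi=O(N_1^{2s-1}N_3)$ and $\phi=O(N_3^a)$, and the bound follows. If they have the same parity, say $n_1$ and $n_3$, then
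$$\psi=2|n_1|^{2s}+O(N_1^{2s-1}N_3),\quad\phi=2|n_1|^a+O(N_3^a),\quad r=|n_1|^{2b}+O(N_1^{2b-1}N_3).$$
The leading terms cancel, and the bound follows again.

*The sextic part.* With $v=P_Nu$ and $W=P_N(|v|^2v)$,
$$\sum_{M\le N}Y^M_N=\int(|D|^bW)(|D|^bv)\,\bar v^2+\int Wv\,(|D|^b\bar v)^2 .$$
Write $|D|^b(|v|^2v)=v^2|D|^b\bar v+2|v|^2|D|^bv+E$.

* The first term contributes $\|P_N(v^2|D|^b\bar v)\|_2^2$. This is real, so it drops out of $Q_N$.
* In the second term, and in the second integral, the two derivatives fall on factors with the same conjugation. The bounds are as for $R_N$.
* The symbol of $E$ is $|m_1-m_2+m_3|^b-\sum|m_j|^b=O(M_1^{b-1/2}M_2^{1/2})$, where $M_1\ge M_2$ are the two largest $|m_j|$. The resulting multiplier is $O(N_1^{2b}(N_3/N_1)^{1/2})$.

Lemma 6 gives (8). This completes the proofs of Theorems B(i) and C.

## 7. Singularity

Assume $\frac12<s\le s_*(\alpha)$. As in [CT], we deduce singularity from short-time behaviour. We use a quartic statistic that detects phase correlations, and sum it over many scales to reach the endpoints.

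**Proposition 7.** *For small $\tau>0$ there are a polynomial $F^\tau$ in finitely many Fourier modes and a number $h_\tau$ such that, as $\tau\to0$,*
$$\mu(|F^\tau|>h_\tau)\to0,\qquad\sup_{\tau\le t\le2\tau}\mu\big(u\notin D_t\ \text{ or }\ |F^\tau(\Phi_tu)|\le h_\tau\big)\to0 .$$

*Proof of Theorem B(ii) from Proposition 7.* Choose $\tau_j\to0$ so that both quantities are at most $2^{-j}$. Let $\Sigma$ be the set of $u$ such that, for all large $j$:

* $|F^{\tau_j}(u)|\le h_{\tau_j}$;
* $u\in D_t$ and $|F^{\tau_j}(\Phi_tu)|>h_{\tau_j}$ for at least half, in measure, of the times $t\in[\tau_j,2\tau_j]$.

By Fubini, Markov and Borel–Cantelli, $\mu(\Sigma)=1$.

Let $u(t)$ be any maximal solution. Its set of times in $\Sigma$ is the union of the sets
$$E_m=\{t:\ u(t)\in\Sigma,\ |F^{\tau_j}(u(t))|\le h_{\tau_j}\text{ for all }j\ge m\}.$$
If $t_0\in E_m$, then for large $j$ at least half of $t_0+[\tau_j,2\tau_j]$ lies outside $E_m$. So no point of $E_m$ is a density point of $E_m$, and $|E_m|=0$ by Lebesgue's density theorem.

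By Fubini, $\mu\{u\in D_t:\Phi_tu\in\Sigma\}=0$ for almost every $t$. ∎

### 7.1 The statistic

Choose a model quartet $y$ as follows, and let $d$ be its number of nonzero entries.

| Case | Parameters | $y$ | $d$ |
|---|---|---|---|
| I | $a\le\frac12$ | $(1,0,-1,0)$ | 2 |
| II | $a=1,\ s\le1$ | $(1,3,2,0)$ | 3 |
| III | $\frac12<a<1,\ s\le\frac{3-a}4$ | $(3,2,-z,1-z)$ | 4 |

In Case III, $z\in(0,\frac12)$ solves $(1-z)^a-z^a=3^a-2^a$. Thus $\phi(y)=0$ in Cases II and III. In all cases $\psi(y)\ne0$, because $2s>1$.

Let $x\in\mathbb R^d$ list the nonzero numbers $(-1)^{j-1}y_j$. By inspection:

> **(G)** The sums $\sum_{j\in I}x_j$, over nonempty proper subsets $I$, are distinct and nonzero.

In Case III these sums are $\pm$ the numbers $z<1-z<1<2<2+z<3-z<3$.

Fix $\kappa$ small and $\Lambda$ large. For $N=\Lambda^j$, let $\mathcal S_N$ be the set of $n\in\Gamma$ with $|n_l-Ny_l|\le\kappa N|y_l|$ for $l=1,\dots,4$. In Case III we also require $|\phi(n)|\le1/(4\tau)$.

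On these sets there are no pairings, $\psi$ has a constant sign, $|\psi|\sim N^{2s}$, and $c^{[n]}\sim N^{-2sd}$. Define
$$F^\tau(u)=\sum_N\sum_{n\in\mathcal S_N}w(n)\,u^{[n]},\qquad w(n)=\beta_NN^{2s},$$
$$Z_N=|\mathcal S_N|\,N^{-2s(d-2)},\qquad Z=\sum_N\beta_N^2Z_N .$$
The scales $N$ and the weights $\beta_N$ are chosen as follows.

**Case I.** Use the scales with $\tau^{-1/4}\le\tau N^a\le\tau^{-1/2}$, and $\beta_N=(\tau N^a)^{-1}$. Then $Z_N\sim N$ and $\tau^2Z\sim\sum N^{1-2a}\gtrsim\log(1/\tau)$.

**Case II.** Take $\beta_N=1$. Here $Z_N\sim N^{2-2s}$. If $s<1$, use a single scale $N\sim\tau^{-2/(1-s)}$. If $s=1$, use $\tau^{-3}\le j\le2\tau^{-3}$.

**Case III.** Take $\beta_N=1$ and $\tau^{-1-\zeta}\le j\le2\tau^{-1-\zeta}$, where $\zeta>0$ satisfies $(1+\zeta)(2-2s)<1$.

To count $\mathcal S_N$, fix $(n_1,n_2)$ within $\kappa'N$ of $N(y_1,y_2)$, where $\kappa'\ll\kappa$. As a function of real $n_3$, the phase $\phi$ takes values of both signs and of size $\gtrsim N^a$ in the allowed interval. Its derivative is $O(N^{a-1})$. Hence $|\mathcal S_N|\gtrsim N^{3-a}/\tau$, and $Z_N\gtrsim N^{3-a-4s}/\tau\ge1/\tau$.

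Let $N_*$ be the largest scale and $K=\lceil\log N_*\rceil$. In every case we can fix $\theta>\max(0,2-2s)$ such that, as $\tau\to0$,
$$\tau^2Z\to\infty,\qquad\tau K^\theta\to0,\qquad\tau^{1/2}\le\beta_N\le1. \tag{13}$$

Let $t\in[\tau,2\tau]$. Inserting the Picard series gives $F^\tau(\Phi_tu)=\sum_{k\ge0}F_k$, where $F_k$ has degree $2k+4$ in $u$. We show that $F_1$ dominates.

### 7.2 The first two terms

The linear flow preserves $\mu$, and distinct monomials without pairings are orthogonal. Therefore
$$\mathbb E|F_0|^2=\mathbb E|F^\tau|^2\lesssim Z. \tag{14}$$

For a quartet without pairings, Wick's formula gives $\mathbb E[(|u|^2u)_{n_1}\bar u_{n_2}u_{n_3}\bar u_{n_4}]=2\lambda_{n_1}c^{[n]}$. Adding the four positions of the nonlinearity,
$$\mathbb EF_1=-2i\iota\sum_nw(n)\,\psi(n)\,c^{[n]}\int_0^te^{i\phi(n)t'}dt' .$$

In Cases II and III, $|\phi|t\le\frac12$, so the integral has real part $\gtrsim\tau$.

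In Case I, the integral has imaginary part $(1-\cos\phi t)/\phi\ge0$, where $\phi=2n_1^a$. Comparison with an integral and one integration by parts give
$$\sum_{\mathcal S_N}\cos(2n_1^at)=O\Big(\tau N^a+\frac N{\tau N^a}\Big)=o(N).$$
So the imaginary part has average $\gtrsim N^{-a}=\tau\beta_N$ on $\mathcal S_N$.

In all cases $|\mathbb EF_1|\gtrsim\tau Z$. Since $F_1$ is an $L^2$ limit of polynomials of degree six, Carbery–Wright applied to its real or imaginary part yields
$$\mu(|F_1|\le\eta\,\tau Z)\lesssim\eta^{1/6}. \tag{15}$$

### 7.3 The higher terms

Let $\mathcal K_A$ be as in (11), with $\varepsilon$ so small that $1-s+\varepsilon<\theta/2$. Then $\mu(\mathcal K_A)\to1$ as $A\to\infty$.

**Lemma 8.** *For all $k\ge1$,* $\ \|\mathbf 1_{\mathcal K_A}F_k\|_{L^2(\mu)}\le(C_Ak^\theta\tau)^k\,\tau^{-1/2}Z$.

*Proof.* By Fatou's lemma we may truncate the datum in frequency, since the bounds below do not depend on the truncation.

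*Step 1: reduction to trees.* The Fourier coefficient $(J_l(t))_n$ is a sum of monomials $u_{m_1}\bar u_{m_2}\cdots u_{m_{2l+1}}$ whose signed frequencies add up to $n$. Each has a coefficient bounded by $(Ct)^l$. Thus $|F_k|^2$ is a sum of monomials with $D=4k+8$ factors, which we call leaves.

These monomials are indexed first by two quartets $n\in\mathcal S_N$ and $n'\in\mathcal S_{N'}$. Group the leaves by the entry of $n$ or $n'$ from which they descend. Merge the groups of the zero entries with the group of the first entry of the same quartet.

This gives $2d$ groups, which we call vertices, in two copies of $\{1,\dots,d\}$. Vertex $v$ has a total signed frequency $\xi_v$. It equals $Nx_v+O(\kappa N)$ in the first copy and $-N'x_v+O(\kappa N')$ in the second. Write $\xi(U)=\sum_{v\in U}\xi_v$.

Condition on the modes $|m|\le k$, called low, and retain the constraint (11) only for them. Apply Wick's formula to the other leaves, and then take absolute values. We have
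$$\sum_{|m|\le k}|u_m|\le C_Ak^{\theta/2},\qquad D\sum_{|m|>k}c_m\lesssim k^\theta. \tag{16}$$
There are at most $2^D$ choices of the low leaves. If $2l$ leaves remain, they have at most $D^l$ pairings.

View each pair as an edge or loop $e$ on the vertices, with frequency $m_e$ and weight $c_{m_e}$. Between any two vertices add an auxiliary edge of frequency $0$ and weight $c_0=1$.

For each assignment of frequencies, choose a spanning tree $\mathfrak t$ that maximizes $\sum_{e\in\mathfrak t}|m_e|$. Removing an edge $e\in\mathfrak t$ splits the vertices into a set $U_e$ and its complement. By maximality, $e$ has the largest frequency among the edges crossing this cut. Hence $|\xi(U_e)|\le D|m_e|+Dk$, and
$$c_{m_e}\lesssim k^{4s}\langle\xi(U_e)\rangle^{-2s}.$$

Once $n$, $n'$ and all other frequencies are fixed, the frequencies on $\mathfrak t$ are determined. We sum the other frequencies freely, using (16). The tree has at most seven edges, so choosing them and omitting their sums costs only a fixed power of $D$. We obtain
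$$\mathbb E\,\mathbf 1_{\mathcal K_A}|F_k|^2\le(C_Ak^\theta\tau)^{2k}\max_{\mathfrak t}\sum_{n,n'}w(n)w(n')\prod_{e\in\mathfrak t}\langle\xi(U_e)\rangle^{-2s}, \tag{17}$$
where the maximum is over all trees on the $2d$ vertices.

*Step 2: summation.* Fix $\mathfrak t$. It has $2d-1$ edges. At most one of its cuts is *trivial*, meaning that it separates one whole copy from the other.

Suppose $N>N'$; the case $N<N'$ is symmetric. At least $d-1$ cuts split the first copy, namely those of the smallest subtree containing it. By (G), and since $\Lambda$ is large, they satisfy $|\xi(U_e)|\gtrsim N$. Every other nontrivial cut satisfies $|\xi(U_e)|\gtrsim N'$. The product in (17) is therefore $O((NN')^{-2s(d-1)})$, and this pair of scales contributes $O(\beta_NZ_N\,\beta_{N'}Z_{N'})$.

Suppose $N=N'$. Call a cut *diagonal* if it contains the same nonempty proper subset of both copies. By (G), any cut that is neither trivial nor diagonal satisfies $|\xi(U_e)|\gtrsim N$. If there are no diagonal cuts, the contribution is $O(\beta_N^2Z_N^2)$.

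Now let there be $\rho\ge1$ diagonal cuts. A diagonal cut crosses the trivial cut, and two cuts of one tree never cross. So there is no trivial cut, and the other $2d-1-\rho$ cuts are all $\gtrsim N$.

Deleting the $\rho$ diagonal edges partitions the vertices into $\rho+1$ nonempty blocks, each containing the same indices from both copies. In particular $\rho\le d-1$. Given $n$, the $\rho$ diagonal values $\xi(U_e)$ determine the signed sum of $n'$ over each block. This leaves $O(N^{d-1-\rho})$ choices of $n'$.

The sum over the diagonal values converges, since $2s>1$. The contribution is at most
$$C\beta_N^2N^{4s}|\mathcal S_N|\,N^{d-1-\rho}N^{-2s(2d-1-\rho)}=C\beta_N^2Z_N\,N^{(1-2s)(d-1-\rho)}\lesssim\beta_N^2Z_N .$$

Altogether, the sum in (17) is $O\big((\sum\beta_NZ_N)^2+Z\big)$. By (13), this is $O(\tau^{-1}Z^2)$. ∎

### 7.4 Proof of Proposition 7

Since $\tau K^\theta\to0$, Lemma 8 gives, for small $\tau$,
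$$\Big\|\mathbf 1_{\mathcal K_A}\sum_{2\le k\le K}F_k\Big\|_{L^2(\mu)}\lesssim_A\tau^{3/2}Z=o(\tau Z).$$

For the tail, apply Theorem A with $T=2\tau$. Outside a set of measure $\eta$, the solution exists and
$$\sum_{k>K}|F_k|\le C_\eta N_*^C\sum_{k>K}(C_\eta\tau)^k\to0,$$
because $K\ge\log N_*$.

By (13) and (14), $\|F_0\|_{L^2(\mu)}=o(\tau Z)$. Since $A$ and $\eta$ are arbitrary,
$$\frac{F^\tau(\Phi_tu)-F_1}{\tau Z}\longrightarrow0$$
in probability, uniformly in $t\in[\tau,2\tau]$.

Take $h_\tau=(\tau Z^{3/2})^{1/2}$, so that $Z^{1/2}\ll h_\tau\ll\tau Z$. The first claim of the proposition follows from (14), and the second from (15). This completes the proof of Theorem B. ∎

**Remark (Szegő equation).** Sections 2 and 7 also apply to $i\partial_tu=\Pi(|u|^2u)$, where $\Pi$ projects onto $n\ge0$ and the data have nonnegative frequencies. Indeed, $\Pi$ is bounded on $H^\gamma$ and commutes with translations, and Case II uses only nonnegative frequencies with $\phi=0$. So Theorem B(ii) holds for the Szegő equation for all $\frac12<s\le1$. This includes the values $s=\frac34$ and $s=1$ left open in [CT].
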